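\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Sidon sets of cubes in short intervals]{A short proof of the sharp bound for Sidon sets of cubes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garaev, Garayev and Konyagin proved that, for every positive integer $N$, the cubes of the integers $n$ with
$$
N\le n<N+\Bigl(\frac{38}{3}N+\frac{1297}{36}\Bigr)^{1/2}+\frac{19}{6}
$$
form a Sidon set, and that this fails for infinitely many $N$ once the right endpoint is included. We give a short, self-contained proof. It rests on one inequality: a solution of $x^3+y^3=z^3+t^3$ in positive integers with $x+y>z+t=C$ satisfies
$$
4(z^3+t^3)\ge C(C+6)(C+13).
$$

We also shorten the proofs of their corresponding results for squares and fourth powers. The latter is obtained in the explicit form that $\{n^4: N\le n\le N+N^{3/5}\}$ is a Sidon set for every $N$.
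\end{abstract}

\maketitle

\section{\bf Introduction}

A set of integers is a Sidon set if a sum of two of its elements determines these elements up to order. The squares, the cubes and the fourth powers all lack this property, as the classical examples
$$
1^2+7^2=5^2+5^2,\qquad 1^3+12^3=9^3+10^3,\qquad 59^4+158^4=133^4+134^4
$$
show; see~\cite{LED} for the history of such equations. The property does hold for the powers of the integers in a sufficiently short interval starting at $N$, and one may ask how long this interval can be.

The question arose in the study of $L^4$-norms of trigonometric polynomials. Gabdullin~\cite{Gab} showed that the length $(8N)^{1/2}$ is admissible for squares. Gabdullin and Konyagin~\cite{GK} obtained the length $(N/2)^{1/2}$ for cubes, and proved that its order of magnitude cannot be increased. Garaev, Garayev and Konyagin~\cite{GGK} then found the sharp bounds in both cases. Among other results, they also obtained the length $cN^{3/5}$ for fourth powers, with an unspecified constant $c>0$.

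Our main concern is their sharp bound for cubes, \cite[Theorem 3]{GGK}. Its proof starts from a solution of $x^3+y^3=z^3+t^3$ with $x+y-z-t=6k>0$. For $k\ge2$, small values of $N$ are excluded first, and then the equation is expanded around $N$ and its quadratic and cubic terms are estimated. For $k=1$, one is led to a family of generalized Pell equations with a parameter $a$. A chain of inequalities gives $a\le5$, congruences modulo $5$ and $11$ remove $a=2,4,5$, a finite search removes $a=3$, and $a=1$ is treated separately.

In this note we replace these steps by a lower bound for the single quotient
$$
\lambda=\frac{4(z^3+t^3)}{(x+y)(z+t)}.
$$
A Pell equation is then needed only to produce the extremal examples.

\section{\bf Our results}

We begin with squares, where the plan is easiest to see.

\begin{theorem}[{\cite[Theorem 1]{GGK}}]
\label{thm:squares}
The squares of the integers in the interval $[N,\,N+(8N+8)^{1/2}+2)$ form a Sidon set for every positive integer $N$. For infinitely many $N$, the same statement for the closed interval is false.
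\end{theorem}

To state the main theorem, put
$$
L(N)=\Bigl(\frac{38}{3}N+\frac{1297}{36}\Bigr)^{1/2}+\frac{19}{6}.
$$

\begin{theorem}[{\cite[Theorem 3]{GGK}}]
\label{thm:cubes}
The set
$$
\{n^3: N\le n<N+L(N)\}
$$
is a Sidon set for every positive integer $N$, whereas
$$
\{n^3: N\le n\le N+L(N)\}
$$
fails to be a Sidon set for infinitely many positive integers $N$.
\end{theorem}

Our last statement is \cite[Theorem 6]{GGK} with the explicit constant $c=1$.

\begin{theorem}
\label{thm:quartics}
The set
$$
\{n^4: N\le n\le N+N^{3/5}\}
$$
is a Sidon set for every positive integer $N$.
\end{theorem}

The three proofs are independent of each other. The remaining theorems of~\cite{GGK} are not considered here.

Throughout, a solution of $x^j+y^j=z^j+t^j$ is a solution in positive integers, and it is non-trivial if $\{x,y\}\ne\{z,t\}$. As in~\cite{GGK}, we write
$$
A=x+y,\qquad B=x-y,\qquad C=z+t,\qquad D=z-t,
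$$
and order the variables so that $A\ge C$ and $B,D\ge0$.

\section{\bf Proof of Theorem~\ref{thm:squares}}

The equation $x^2+y^2=z^2+t^2$ reads $A^2+B^2=C^2+D^2$, and it implies $A\equiv C\pmod 2$. If $A=C$, then $B=D$ and the solution is trivial. Hence a non-trivial solution with $t\ge N$ satisfies
$$
D^2\ge (C+2)^2-C^2=4(2t+D)+4\ge 4D+8N+4.
$$
This gives $D\ge(8N+8)^{1/2}+2$, and the first assertion follows from $z\ge N+D$.

The second assertion is deduced in~\cite{GGK} from an example of Kalmynin recorded in~\cite{Gab}. It can be seen from the classical identity
$$
(2r^2-1)^2+(2r^2+4r+1)^2=2(2r^2+2r+1)^2,\qquad r=1,2,\ldots,
$$
because for $N=2r^2-1$ we have $N+(8N+8)^{1/2}+2=2r^2+4r+1$. \qed

\section{\bf Proof of Theorem~\ref{thm:cubes}}

Gabdullin and Konyagin~\cite{GK} constructed their examples by requiring that $4(z^3+t^3)=C(C+6)(C+15)$. We write an arbitrary solution as such a product, with a rational third factor $\lambda$. The congruence modulo $6$ and the parity argument below are taken from~\cite{GGK}, whose parameter $a$ equals $\lambda-C-12$ when $A-C=6$. The saving comes from estimating $D$ in terms of $C$ alone. The number $N$ enters only at the end, through the observation that $L(N)$ is the unique positive root of
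\begin{equation}
\label{eq:root}
3X^2=19(2N+X)+78.
\end{equation}

\subsection{The first part of the theorem}

Take a non-trivial solution of $x^3+y^3=z^3+t^3$ with $x,y,z,t\ge N$. After multiplication by $4$, the equation becomes
\begin{equation}
\label{eq:cubic}
A(A^2+3B^2)=C(C^2+3D^2).
\end{equation}
Here $A\ne C$, since otherwise $B=D$ and the solution is trivial. As $n^3\equiv n\pmod 6$, the difference $A-C$ is a positive multiple of $6$. Denote the common value in~\eqref{eq:cubic} by $\lambda AC$, so that
\begin{equation}
\label{eq:system}
A^2+3B^2=\lambda C,\qquad C^2+3D^2=\lambda A.
\end{equation}

We claim that $\lambda\ge C+13$. The first equation gives
$$
\lambda\ge A^2/C>C+2(A-C),
$$
which suffices if $A-C\ge12$. If $A-C=6$, it gives $\lambda>C+12$, and we only need $\lambda$ to be an integer. Subtracting the two equations, we get
$$
6\lambda=(C^2-A^2)+3(D^2-B^2).
$$
Both terms on the right are divisible by $6$, since $A\equiv C\pmod 6$ and $B\equiv A\equiv C\equiv D\pmod 2$. This proves the claim.

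The second equation in~\eqref{eq:system}, together with $C=2t+D\ge 2N+D$, now yields
\begin{equation}
\label{eq:key}
3D^2\ge(C+13)(C+6)-C^2=19C+78\ge19(2N+D)+78.
\end{equation}
Comparing this with~\eqref{eq:root}, we obtain $D\ge L(N)$. Thus $z=t+D\ge N+L(N)$, as required.

\subsection{The second part of the theorem}

Asking for equality in~\eqref{eq:key} leads to the examples of~\cite{GGK}. With $A=C+6$ and $\lambda=C+13$, the system~\eqref{eq:system} becomes $C=3B^2+36$, $3D^2=19C+78$, or equivalently
$$
C=3B^2+36,\qquad D^2-19B^2=254.
$$
Since $27^2-19\cdot5^2=254$ and $170^2-19\cdot39^2=1$, the last equation has the positive solutions
$$
D+B\sqrt{19}=(27+5\sqrt{19})(170+39\sqrt{19})^r,\qquad r=0,1,2,\ldots
$$
For each of them, $A,B,C,D$ have the same parity, and $B+6<D<C$ by comparison of squares. Therefore
$$
t=\frac{C-D}{2},\qquad y=\frac{A-B}{2},\qquad x=\frac{A+B}{2},\qquad z=\frac{C+D}{2}
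$$
are integers with $0<t<y<x<z$, and $x^3+y^3=z^3+t^3$ by~\eqref{eq:system}. Take $N=t$. Then $C=2N+D$, so $D$ is a root of~\eqref{eq:root}, and $z=N+L(N)$. As $D=L(N)$ is unbounded, infinitely many values of $N$ occur. \qed

\medskip

For instance, $r=0$ gives $56^3+61^3=42^3+69^3$, and $L(42)=27$.

\section{\bf Proof of Theorem~\ref{thm:quartics}}

As in~\cite{GGK}, the idea is to find a positive integer that would be smaller than one of its divisors. We reach it more quickly through the classical identity
$$
x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2,
$$
associated with Proth and Candido.

Put $H=N^{3/5}$, and suppose that $x^4+y^4=z^4+t^4$ has a non-trivial solution in $[N,N+H]$. The equation reads
$$
A^4+6A^2B^2+B^4=C^4+6C^2D^2+D^4,
$$
so $A=C$ would force $B=D$. Hence $A>C$, and consequently $0\le B<D\le H$. Let $h=A-C$ and $S=A+C\ge4N$, and set
$$
P=x^2+xy+y^2=\frac{3A^2+B^2}{4},\qquad Q=z^2+zt+t^2=\frac{3C^2+D^2}{4}.
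$$
The identity gives $A^4-C^4=2(P^2-Q^2)$. Thus $m=P-Q$ is a positive integer, and
$$
2hS(A^2+C^2)=m\bigl(3(A^2+C^2)+B^2+D^2\bigr).
$$
In terms of the integer $k=2hS-3m$, this says that
\begin{equation}
\label{eq:km}
k(S^2+h^2)=2m(B^2+D^2).
\end{equation}
In particular, $k>0$. Multiplying~\eqref{eq:km} by $4h^2$ and using $2hS\equiv k\pmod m$, we find that
\begin{equation}
\label{eq:div}
m\mid k(k^2+4h^4).
\end{equation}

It remains to compare sizes. From $k>0$ and the definition of $m$, we have
$$
\frac{9m}{2}<3hS=4m+D^2-B^2\le4m+H^2.
$$
Hence $m<2H^2$, and then $hS<3H^2$. Together with~\eqref{eq:km}, these bounds give
$$
\frac km\le\frac{4H^2}{S^2},\qquad k<\frac{8H^4}{S^2},\qquad h^2<\frac{9H^4}{S^2}.
$$
Therefore
$$
0<\frac{k(k^2+4h^4)}{m}<\frac{4(64+324)H^{10}}{S^6}\le\frac{1552N^6}{4096N^6}<1,
$$
which contradicts~\eqref{eq:div}. \qed

\end{document}
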